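\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Photon self-energy to any prescribed accuracy\\
at arbitrary temperature, density and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Screening, dispersion and damping of photons in an electron-positron plasma are governed by the in-medium self-energy. The sharp-peak formulas of Sch\'erer and Schutz approximate it at one loop in all of phase space, but their error is uncontrolled and reaches order unity in hot plasmas. Here we replace the single real electron energy in those formulas by $2n$ complex energies. The longitudinal and transverse self-energies then become finite sums of elementary functions, with one expression for real and imaginary parts and for timelike and spacelike photons. We prove that for $n\ge10$ the error is at most $2(n+6)^4\,2^{-n}$ times the squared Debye mass, for every fermion mass, temperature, chemical potential, frequency and momentum. In hot or degenerate plasmas the exponential factor improves to $4^{-n}$. The number of terms needed thus grows only logarithmically with the accuracy and can be chosen independently of the plasma.
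\end{abstract}
\maketitle

\section{Introduction}

A plasma screens static charges, gives transverse photons an effective mass, and supports longitudinal waves. These effects control neutrino emission from stars and the production of many hypothetical light particles~\cite{BS,Raffelt,Debru}. In an isotropic medium they are contained in two form factors of the retarded self-energy,
\begin{equation}
\Pi_L=\frac{\omega^2-k^2}{k^2}\,\Pi^{00},\qquad
\Pi_T=\frac12\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)\Pi^{ij}.
\end{equation}
At one loop, each is an integral of the Fermi-Dirac distribution against a kernel whose singularities move with $\omega$ and $k$.

Braaten and Segel approximated this integral for on-shell photons by evaluating part of the integrand at one typical velocity~\cite{BS}. Sch\'erer and Schutz extended this sharp-peak method to off-shell photons~\cite{SS}. They report percent-level accuracy in a degenerate plasma and deviations of $\mathcal O(0.1$--$1)$ in a hot one. The method has no error bound and no parameter with which to reduce the error.

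More accurate results exist in special cases. The self-energy is elementary at zero temperature~\cite{Jancovici}. At nonzero temperature its imaginary part is known exactly, while the real part is left as a one-dimensional integral~\cite{Tsytovich,HM}. Hasanov and Kolganov recently gave closed forms for massless fermions and for each coefficient of the small-mass expansion~\cite{HK}. For the nonrelativistic longitudinal response there are infinite series over the poles of the Fermi function~\cite{KG}, as well as Chapman's approximation, with a reported error of about $0.11\%$ over the domain examined~\cite{Chapman}. We know of no closed-form approximation with a guaranteed accuracy across all regimes.

In this paper we construct one. It is a sum $\Pi_a^{(n)}$ of $2n$ elementary terms, given in Eq.~\eqref{main}, and for $a=L,T$ and $n\ge10$ it satisfies
\begin{equation}
\sup_{\omega,k}\big|\Pi_a^{(n)}-\Pi_a\big|\le 2(n+6)^4\,2^{-n}\,m_D^2
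\label{headline}
\end{equation}
at every mass $m$, temperature $T$ and chemical potential $\mu$. Here $m_D^2=\Pi_L(0,k\to0)$ is the squared Debye mass. The full statement, Eq.~\eqref{bound}, is stronger for hot or degenerate plasmas and for photons that do not resonate with thermal electrons.

We borrow three ideas. The first is Maldague's representation of a thermal response as an average of zero-temperature responses~\cite{Maldague}. The second is the use of finitely many complex poles to represent the Fermi function, which is standard in electronic structure theory~\cite{Ozaki,CS,Lin,Moussa}. The third is approximation by reciprocals of Taylor polynomials~\cite{CMV}. Even in optimal pole expansions of the Fermi function, the number of poles grows with the degeneracy~\cite{Moussa}. We avoid this growth by approximating its derivative. The new results are the closed form of the resulting massive loop integral at real frequency and an error bound that is uniform across all resonances and all plasmas.

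Section~\ref{sec:loop} recalls the one-loop integral, and Section~\ref{sec:approx} defines the approximation. In Section~\ref{sec:main} we evaluate it, examine its limits and prove the bound. Section~\ref{sec:imag} treats damping, and Section~\ref{sec:conc} concludes.

\section{One-loop self-energy integral}
\label{sec:loop}

Throughout, $\Pi_a$ denotes the medium contribution, to which the known vacuum term can be added. We take $m>0$, $T=1/\beta>0$ and, without loss of generality, $\mu\ge0$. We write $s=\omega^2-k^2$, $p=\sqrt{E^2-m^2}$, $v=p/E$, and
\begin{equation}
F(E)=f\big(\beta(E-\mu)\big)+f\big(\beta(E+\mu)\big),\qquad f(x)=\frac1{e^x+1}.
\end{equation}
With $p_z$ the fermion momentum along $\mathbf k$, the standard one-loop result (Eqs.~(12) and (13) of Ref.~\cite{SS}) can be arranged as
\begin{gather}
\Pi_a=\frac{2\alpha}{\pi}\int_m^\infty\dd E\,F(E)\,g_a(E),\qquad g_a=\int_{-p}^{p}\dd p_z\,G_a,\label{loop}\\
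G_L=\frac{s\,(E^2-p_z^2)}{D},\qquad
G_T=1+\frac{s\,(s+2m^2)}{4D}-\frac{G_L}2,\qquad
D=(E\omega-p_zk)^2-\frac{s^2}4.\label{G}
\end{gather}
Since $-4D=[(E+\omega)^2-E_{\mathbf p+\mathbf k}^2][(E-\omega)^2-E_{\mathbf p-\mathbf k}^2]$, the denominator vanishes only at real $\omega$. We therefore work at $k>0$ and $\Im\omega>0$, and reach real frequencies as a limit.

The $p_z$ integral follows from partial fractions. Extend $p$ to $E<-m$ as an odd function, and define
\begin{equation}
\ell(E)=\int_{-p}^p\frac{\dd p_z}{u-p_z}=\log\frac{u+p}{u-p},\qquad u(E)=\frac{E\omega-s/2}{k}.
\end{equation}
Then $\int_{-p}^p\dd p_z\,s/D=[\ell(E)-\ell(-E)]/k$, and
\begin{equation}
g_a(E)=c_a\,p+\frac{A_a(E)\,\ell(E)-A_a(-E)\,\ell(-E)}{k},
\label{g}
\end{equation}
where
\begin{equation}
A_L(E)=\frac{s}{k^2}\Big[\frac{k^2}4-\Big(E-\frac\omega2\Big)^2\Big],\qquad
A_T=\frac{s+2m^2}4-\frac{A_L}2,\qquad
c_L=-\frac{2s}{k^2},\qquad c_T=2+\frac{s}{k^2}.
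\label{A}
\end{equation}

\section{Complex-Pole Approximation}
\label{sec:approx}

\subsection{Phase space}

It is convenient to describe the photon by the fermion energies and momenta at the endpoints of the resonance $D=0$,
\begin{equation}
E_\pm=\frac{\omega\pm kb}2,\qquad q_\pm=\frac{k\pm\omega b}2,\qquad b=\sqrt{1-\frac{4m^2}{s}},\qquad \Re b>0 .
\label{Eq}
\end{equation}
For real $\omega>0$, the limiting value of $b$ is positive if $s<0$ or $s>4m^2$, and is $i\sqrt{4m^2/s-1}$ in between. Direct substitution gives
\begin{equation}
E_\pm^2=m^2+q_\pm^2,\qquad
\frac s2=m^2-q_+q_-+E_+E_-,\qquad
u^2-p^2=\frac{s}{k^2}(E-E_+)(E-E_-),
\label{ids}
\end{equation}
and
\begin{equation}
\ell'(E)=-\frac1p\sum_{\sigma=\pm}\frac{q_\sigma}{E-E_\sigma},\qquad \ell(\pm m)=0 .
\label{lprime}
\end{equation}

We will use repeatedly that $q_+$ and $-q_-$ lie in the upper half-plane. To see this, write $(\omega b)^2=\omega^2-4m^2-4m^2k^2/(\omega^2-k^2)$. This is nonreal when $\omega^2$ is nonreal, and negative when $\omega^2<0$. Hence $\Im(\omega b)$ never vanishes for $\Im\omega>0$, and it is positive on the imaginary axis.

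The error bound will involve the two speeds
\begin{equation}
v_\pm=|q_\pm|/\mathcal E_\pm,\qquad \mathcal E_\pm=\sqrt{m^2+|q_\pm|^2}.
\end{equation}

\subsection{Transforming the integrand}

Let $\Lambda_a(E)=(2\alpha/\pi)\int_m^E g_a\,\dd E'$ be the self-energy of a zero-temperature gas with Fermi energy $E$. Extend it as an even function that vanishes on $[-m,m]$. Integration by parts in Eq.~\eqref{loop} gives the Maldague form
\begin{equation}
\Pi_a=\int_{-\infty}^\infty\dd x\,\rho(x)\,\Lambda_a(\mu+Tx),\qquad \rho=-f'=\frac1{2+2\cosh x}.
\label{mald}
\end{equation}
With $\langle W\rangle=-\int_m^\infty F'W\,\dd E$, the Debye mass and plasma frequency are
\begin{equation}
m_D^2=\frac{4\alpha}\pi\langle pE\rangle,\qquad 3\omega_p^2=\frac{4\alpha}\pi\langle p^3/E\rangle .
\label{scales}
\end{equation}

We now replace $1/\rho$ by a polynomial. In a dilute plasma only the tails of $\rho$ contribute, so the expansion point must be allowed to move. Set
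\begin{equation}
E_0=\max(m,\mu),\qquad d_*=\beta(E_0-\mu),
\end{equation}
and choose any $d\in[0,d_*]$. The integrand of Eq.~\eqref{mald} vanishes for $|x|<d$. In the variable $t=x^2-d^2$,
\begin{equation}
h(t)\equiv2+2\cosh\sqrt{d^2+t}
=h_0\prod_{l=0}^\infty\Big[1+\frac{t}{d^2+(2l+1)^2\pi^2}\Big]^2
=\sum_{j=0}^\infty h_jt^j .
\label{h}
\end{equation}
Here $h_0=2+2\cosh d$, and $h_j=i_{j-1}(d)/[j!\,(2d)^{j-1}]$ for $j\ge1$, where the $i_j$ are modified spherical Bessel functions. At $d=0$ the latter coefficients are $2/(2j)!$. For $n\ge3$ we define
\begin{equation}
P_n(t)=\sum_{j=0}^nh_jt^j,\qquad
\rho_n(x)=\frac1{Z\,P_n(x^2-d^2)},\qquad
Z=\frac1{f(d)}\int_d^\infty\frac{\dd x}{P_n(x^2-d^2)} .
\label{kernel}
\end{equation}
The elementary constant $Z$ gives $\rho_n$ and $\rho$ the same weight on $|x|>d$. Our approximation is
\begin{equation}
\Pi_a^{(n)}=\int_{|x|>d}\dd x\,\rho_n(x)\,\Lambda_a(\mu+Tx).
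\label{defn}
\end{equation}

The function $\rho_n$ has $2n$ poles $x_j$, which depend only on $n$ and $d$. Because $P_n(t)>0$ for $t\ge0$, a real pole must have $|x_j|<d$. The energies $\mu+Tx_j$ are therefore either nonreal or inside the gap $(-m,m)$.

\subsection{Sharp-peak case}
\label{sec:sharp}

The real part in Ref.~\cite{SS} is a multiple of $\Re\Lambda_a(E_*)$ at one real energy $E_*=m/\sqrt{1-v_*^2}$. Two examples show what this misses.

First, the static limit is $\Pi_L(0,k\to0)\simeq3\omega_p^2/v_*^2$. In a classical plasma $v_*^2=5T/m$ and $m_D^2=\omega_p^2m/T$, so the result is $\tfrac35m_D^2$. It is $40\%$ too low however cold and dilute the plasma is.

Second, at $k=0$ both kernels equal
\begin{equation}
g_a=\frac{2p\,(E^2-p^2/3)}{E^2-\omega^2/4}.
\end{equation}
Thus $\Re\Lambda_a(E_*)$ diverges logarithmically as $\omega\to2E_*$. The true $\Pi_a$ is finite there, because $F$ is smooth. The largest error of the sharp-peak formula over phase space is therefore infinite at every $T>0$. The same holds for any nonzero finite combination of $\Lambda_a$ at fixed real energies, so adding more peaks cannot give a bound like Eq.~\eqref{headline}.

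\section{Real and imaginary parts}
\label{sec:main}

\subsection{General expressions}

Consider the $z$ plane cut along the real axis for $|z|\ge m$, and let $\kappa(z)=\sqrt{m^2-z^2}$ with $\Re\kappa>0$. The integral in Eq.~\eqref{defn} evaluates to
\begin{equation}
\boxed{\;\Pi_a^{(n)}(\omega,k)=2\alpha\sum_{j=1}^{2n}w_j\,S_a(\mu+Tx_j),\qquad
w_j=\frac1{2Z\,x_jP_n'(x_j^2-d^2)},\;}
\label{main}
\end{equation}
where
\begin{subequations}\label{S}
\begin{align}
S_a(z)&=\frac s3\arcsin\frac zm+\gamma_a\,z\,\kappa(z)+U_a(z)-U_a(-z),
&\gamma_L&=\frac{4s}{3k^2},\quad\gamma_T=-1-\frac{2s}{3k^2},\\
U_a(z)&=\frac ik\sum_{\sigma=\pm}\sigma\,\big[B_a(z)-B_a(E_\sigma)\big]L_\sigma(z),
&L_\pm(z)&=\log\frac{m^2-zE_\pm\mp iq_\pm\kappa(z)}{m^2},\\
B_L(z)&=\frac s4\,z-\frac{s}{3k^2}\Big(z-\frac\omega2\Big)^3,
&B_T(z)&=\frac{s+2m^2}4\,z-\frac{B_L(z)}2 .
\end{align}
\end{subequations}
All branches are principal. If poles coincide for some $d$, the sum in Eq.~\eqref{main} means the sum of the residues of $\rho_n(x)S_a(\mu+Tx)$.

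To derive Eq.~\eqref{main}, we show that $S_a$ is analytic in the cut plane and that its jump across the cuts is proportional to $\Lambda_a$.

Since $q_+$ and $-q_-$ lie in the upper half-plane, the points $E_\pm$ are off the cuts and $\kappa(E_\pm)=\mp iq_\pm$. Write $z=m\sin\zeta$ and $E_\sigma=m\sin\theta_\sigma$ with $|\Re\zeta|,|\Re\theta_\sigma|<\pi/2$. The argument of the logarithm in $L_\sigma$ is then $2\cos^2[(\zeta+\theta_\sigma)/2]$. This cosine has positive real part, so its square is never zero or negative. Hence $S_a$ is analytic in the cut plane and continuous at $z=\pm m$. For $z$ off the cuts the real part stays positive when $|\Re\theta_\sigma|=\pi/2$. Equation~\eqref{main} can therefore be evaluated directly at real $\omega$ with $s\ne0$.

Next let $\Phi=i(L_+-L_-)$. Differentiation gives
\begin{equation}
i\sigma L_\sigma'(z)=\frac{i\sigma-q_\sigma/\kappa(z)}{z-E_\sigma}.
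\label{Lprime}
\end{equation}
On both cuts $\kappa(E\pm i0)=\mp ip(E)$. By Eq.~\eqref{lprime}, the jump of $\Phi'$ is $2i\ell'$. The jump of $\Phi$ vanishes at $\pm m$, so
\begin{equation}
\Phi(E+i0)-\Phi(E-i0)=2i\,\ell(E).
\end{equation}

Because $B_a'=A_a$, Eq.~\eqref{Lprime} also gives $kU_a'=A_a\Phi-Q_a/\kappa$ up to a polynomial, where
\begin{equation}
Q_a(z)=\sum_\sigma q_\sigma\frac{B_a(z)-B_a(E_\sigma)}{z-E_\sigma}.
\end{equation}
Inserting Eq.~\eqref{Eq}, we find
\begin{equation}
\frac{Q_L(z)+Q_L(-z)}k=\frac s3-\frac{2s}{3k^2}(z^2+m^2),\qquad
\frac{Q_T(z)+Q_T(-z)}k=\frac s3+m^2+\frac{s}{3k^2}(z^2+m^2).
\end{equation}
The first two terms of $S_a$ have derivative $[s/3+\gamma_a(m^2-2z^2)]/\kappa$. For both modes the pieces combine to
\begin{equation}
S_a'(z)=-c_a\kappa(z)+\frac{A_a(z)\Phi(z)+A_a(-z)\Phi(-z)}k+\text{polynomial}.
\end{equation}
The jump of $\Phi(-z)$ is $-2i\ell(-E)$. Comparison with Eq.~\eqref{g} shows that the jump of $S_a'$ is $2ig_a$, and integrating from $\pm m$ gives
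\begin{equation}
S_a(E+i0)-S_a(E-i0)=\frac{i\pi}\alpha\Lambda_a(E).
\label{jump}
\end{equation}
Equation~\eqref{defn} is thus $\alpha/(i\pi)$ times the integral of $\rho_nS_a$ around the cuts. The arcs at infinity do not contribute, since $S_a=\mathcal O(|z|^3\log|z|)$ and $\rho_n=\mathcal O(|x|^{-6})$. The residue theorem yields Eq.~\eqref{main}.

\subsection{Limiting behaviour}

\subsubsection{Kinematics}

At $\omega=0$ and small $k$,
\begin{equation}
L_\pm=\log\Big(1\mp\frac zm\Big)\mp\frac{ik\kappa}{2m(m\mp z)}+\mathcal O(k^2).
\end{equation}
Equation~\eqref{S} then gives $S_L\to-2z\kappa$ and $S_T\to0$. The first limit corresponds to $\Lambda_L=(4\alpha/\pi)pE$, in agreement with Eq.~\eqref{scales}. The second shows that static magnetic fields remain exactly unscreened for every $n$.

On the light cone, $G_L=0$ and $G_T=1$. Equation~\eqref{main} holds there with $S_L=0$ and $S_T=-m^2\arcsin(z/m)-z\kappa$.

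\subsubsection{Plasma properties}

For $\mu>m$ we have $d=0$, and the $x_j$ and $w_j$ are pure numbers. Since $\rho_n$ has unit weight, $\Pi_a^{(n)}\to\Lambda_a(\mu)$ as $T\to0$. Every order is therefore exact at zero temperature, where it reproduces Jancovici's result~\cite{Jancovici} and its nonrelativistic limit, the Lindhard function.

In a hot plasma, $m\lesssim T$, one can take $d=0$ and use the same numbers. In a classical plasma one takes $d=d_*$. This requires the roots of one polynomial of degree $n$, which then serve for all $\omega$ and $k$.

\subsection{Bounding the error}

Let $N=2n$ if $d=0$ and $N=n$ otherwise. We now prove that, for $N\ge10$,
\begin{equation}
\boxed{\;\big|\Pi_a^{(n)}-\Pi_a\big|\le e^{d_*-d}\,\epsilon_N\,
\min\Big\{m_D^2,\ \frac{3\omega_p^2}{v_+v_-}\Big\},\qquad
\epsilon_N=2(N+6)^4\,2^{-N}.\;}
\label{bound}
\end{equation}
The proof applies for all $k>0$ and $\Im\omega>0$, so the bound passes to real $\omega$ and to the limits $k\to0$ and $s\to0$. Choosing $d=d_*$ gives Eq.~\eqref{headline}, since $\epsilon_N$ decreases for $N\ge10$.

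For orientation, $\epsilon_{32}<10^{-3}$, $\epsilon_{40}<8.2\times10^{-6}$ and $\epsilon_{50}<2\times10^{-8}$. Reference~\cite{SS} examines a degenerate plasma with $(m/T,\mu/T)=(10,100)$ and a hot one with $(0.1,0)$. In both, the choice $d=0$, $n=20$ guarantees an error below $10^{-5}m_D^2$ everywhere.

The second entry of the minimum matters in nonrelativistic plasmas, where $\omega_p\ll m_D$. For $0<\xi^2\equiv s/4m^2<1$ we have $|q_\pm|^2=m^2\omega^2/s-s/4\ge m^2(1-\xi^2)$. The entry is then at most $3\omega_p^2(2-\xi^2)/(1-\xi^2)$, so the error for on-shell photons is measured in units of $\omega_p^2$.

The proof has four steps. We bound the error in the occupation numbers, reduce the dependence on $(\omega,k)$ to one complex variable, estimate a resonant integral, and compare the result with Eq.~\eqref{scales}. We use the abbreviations
\begin{equation}
R=N+6,\qquad \eta=R\,2^{-N},\qquad C=2f(d)\,\eta,\qquad
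\chi(r)=\begin{cases}1,&r\le R,\\ (R/r)^{N-1},&r>R.\end{cases}
\end{equation}

\subsubsection{Occupation numbers}

Let $x=d+\tau$ with $\tau\ge0$, and let $\Delta=1/P_n-1/h$. We claim that
\begin{equation}
0\le\Delta\le f(d)\,2^{-N}\min\Big\{1,\Big(\frac R{\tau+3}\Big)^N\Big\}.
\label{Delta}
\end{equation}
The lower bound holds because all $h_j$ are positive.

By Eq.~\eqref{h}, the ratios $h_j/h_0$ are elementary symmetric functions of positive numbers. Counting monomials gives $h_ih_{j-i}\ge\binom jih_0h_j$. For $j>n$, the coefficient of $t^j$ in $hP_n$ is therefore at least $2^nh_0h_j$. Hence
\begin{equation}
\Delta=\frac{h-P_n}{hP_n}\le\frac{2^{-n}}{h_0}\le2^{-n}f(d).
\end{equation}
At $d=0$ the same coefficient equals $h_j[4+2\sum_{i=1}^n\binom{2j}{2i}]\ge4^{n+1}h_j$, so $\Delta\le4^{-n-1}$. This proves Eq.~\eqref{Delta} for $\tau+3\le R$.

For larger $\tau$, write the product in Eq.~\eqref{h} as $h/h_0=\prod_l(1+\nu_l)\equiv e^\Theta$. Take independent Poisson variables with means $\log(1+\nu_l)$. Each is nonzero with probability $\nu_l/(1+\nu_l)$, so $P_n/h$ is the probability that at most $n$ of them are nonzero. This is at least the probability $e^{-\Theta}\Theta^n/n!$ that they sum to $n$. Also $e^\Theta\ge\cosh^2(\tau/2)$, so $\Theta\ge\tau-2$. Thus $P_n\ge h_0(\tau-2)^n/n!$. At $d=0$ we use instead $P_n\ge2\tau^{2n}/(2n)!$. In both cases, $N!\le[(N+1)/2]^N$ gives
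\begin{equation}
\Delta\le\frac1{P_n}\le f(d)\,2^{-N}\Big(\frac{N+1}{\tau-2}\Big)^N\le f(d)\,2^{-N}\Big(\frac R{\tau+3}\Big)^N
\qquad(\tau+3\ge R),
\end{equation}
which completes the proof of Eq.~\eqref{Delta}.

Now let $\delta f(x)=\int_x^\infty(\rho_n-\rho)\,\dd x'$. Then
\begin{equation}
Z\,\delta f=\int_x^\infty\Delta\,\dd x'-(Z-1)f,\qquad Z\,\delta f'=(Z-1)\rho-\Delta .
\label{diffs}
\end{equation}
Equation~\eqref{Delta} and $R/(N-1)\le3$ show that $\Delta$ and $\int_x^\infty\Delta\,\dd x'$ are both at most $f(d)\eta\chi(\tau+3)$. In particular $0\le Z-1\le\eta$. Moreover $\rho\le f\le f(d)\min(1,2e^{-\tau})\le f(d)\chi(\tau+3)$. Each right-hand side in Eq.~\eqref{diffs} is a difference of two nonnegative terms with the same bound, so
\begin{equation}
|\delta f|,\ |\delta f'|\le f(d)\,\eta\,\chi(|x|-d+3).
\label{df}
\end{equation}
Negative arguments occur only if $d=0$. In that case $\delta f$ is odd because of the normalization, and Eq.~\eqref{df} still holds. The error is thus confined to the vicinity of the Fermi surface, however deep the Fermi sea.

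The error $\delta\Pi_a=\Pi_a^{(n)}-\Pi_a$ is given by Eq.~\eqref{loop} with $F$ replaced by $\delta F(E)=\sum_\pm\delta f(\beta(E\mp\mu))$. For a nonnegative, nondecreasing function $V(E)$, define
\begin{equation}
\overline V=-\int_0^\infty\dd r\,\chi'(r)\,V(E_0+Tr),\qquad
\widehat V=\int_0^\infty\dd r\,\chi(r)\,V(E_0+Tr).
\end{equation}
Monotonicity gives $\chi(r)V(E_0+Tr)\le\overline V$. Since $\beta|E\mp\mu|-d\ge\beta(E-E_0)$, Eq.~\eqref{df} implies, for any $e\ge m$,
\begin{subequations}\label{three}
\begin{align}
\delta_e\,V(e+2T)&\le C\,\overline V,\\
\beta\int_m^\infty|\delta F|\,V\,\dd E&\le C\,\widehat V,\\
\int_m^\infty|\delta F|\,V'\,\dd E&\le C\,\overline V .
\end{align}
\end{subequations}
Here $\delta_e$ is the largest value of $|\delta F|$ or $T|\delta F'|$ on $|E-e|\le T$, $E\ge m$. The second line uses that $x=\beta(\pm E-\mu)$ cover disjoint parts of $|x|\ge d$. The third follows from $|\delta F|\le C\chi(\beta(E-E_0))$ and integration by parts.

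\subsubsection{Reduction to one variable}

For an auxiliary mass $M\ge m$, let $p_M=\sqrt{E^2-M^2}$ and
\begin{equation}
J(M)=\int_M^\infty\dd E\,\delta F\int_{-p_M}^{p_M}\dd p_z\,\frac sD,\qquad Y=\int_{m^2}^\infty\dd M^2\,J(M).
\end{equation}
Inserting $E^2-p_z^2=m^2+\int_{m^2}^{E^2-p_z^2}\dd M^2$ in Eq.~\eqref{G} gives
\begin{equation}
\delta\Pi_L=\frac{2\alpha}\pi\big[m^2J(m)+Y\big],\qquad
\delta\Pi_T=\frac{2\alpha}\pi\Big[\int_m^\infty2p\,\delta F\,\dd E+\frac s4J(m)-\frac Y2\Big].
\label{decomp}
\end{equation}

We also have $\ell(E)-\ell(-E)=\sum_\sigma\int_{-p}^p\dd p_z/(q_\sigma-p_z)$. Indeed, both sides vanish at $E=m$, and their derivatives agree by Eq.~\eqref{lprime}. Since $q_++q_-=k$, it follows that $J$ is a difference quotient,
\begin{equation}
J(M)=\frac{H_M(q_+)-H_M(-q_-)}{q_+-(-q_-)},\qquad
H_M(q)=\int_M^\infty\dd E\,\delta F\int_{-p_M}^{p_M}\frac{\dd p_z}{q-p_z},
\label{quot}
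\end{equation}
with $q_\pm$ evaluated at mass $M$. Both arguments lie in the upper half-plane, where
\begin{equation}
H_M'(q)=\int_M^\infty\dd E\,\frac{2p_M\,\delta F}{p_M^2-q^2}.
\end{equation}
In the variable $p_M$, both $H_M'$ and $q^2H_M'$ are Cauchy integrals of integrable Lipschitz densities, the latter up to a constant. They are bounded and continuous in the closed half-plane, so the maximum principle applies. Equation~\eqref{quot} gives at once
\begin{equation}
|J(M)|\le\sup_{q\in\mathbb R}|H_M'(q+i0)| .
\label{Jsup}
\end{equation}

To control $sJ(m)$ we need a weighted version. For $\lambda\in\{0,m\}$, define
\begin{equation}
X_\lambda=\sup_{q\in\mathbb R}\,(q^2+\lambda^2)\,|H_m'(q+i0)| .
\end{equation}
The variable $1/(q+i\lambda)$ maps the upper half-plane onto a convex set. The derivative of $H_m$ with respect to this variable is $-(q+i\lambda)^2H_m'$, which is bounded by $X_\lambda$. Integrating along a segment in that set gives
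\begin{equation}
|J(m)|\le\frac{X_\lambda}{|q_++i\lambda|\,|{-q_-}+i\lambda|}.
\end{equation}
The denominator is at least $\mathcal E_+\mathcal E_-$ for $\lambda=m$, and equals $v_+v_-\mathcal E_+\mathcal E_-$ for $\lambda=0$. Equation~\eqref{ids} and the Cauchy-Schwarz inequality show that $m^2$ and $|s|/4$ are both at most $\mathcal E_+\mathcal E_-$. Therefore
\begin{equation}
\max\big(m^2,|s|/4\big)\,|J(m)|\le\min\Big\{X_m,\frac{X_0}{v_+v_-}\Big\}.
\label{Jm}
\end{equation}

\subsubsection{The resonant integral}

By conjugation symmetry and continuity, it is enough to take $q>0$. With $e=\sqrt{M^2+q^2}$,
\begin{equation}
H_M'(q+i0)=\int\dd E\,\frac{\delta F(E)\,\varphi(E)}{E-e-i0},\qquad \varphi=\frac{2p_M}{E+e}.
\end{equation}
Let $v_M=p_M/E$ and $y_M=\operatorname{artanh}v_M$. We set $\varphi$, $v_M$ and $y_M$ to zero for $E<M$. Note that $\varphi\le2v_M$ and $\varphi(e)=v_M(e)$. For $E>M$, the derivative $\varphi'=2(Ee+M^2)/[p_M(E+e)^2]$ is positive and decreasing. This implies $\varphi(e+\varsigma)-\varphi(e-\varsigma)\le\varphi(M+2\varsigma)$ for all $\varsigma>0$.

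In the window $|E-e|\le T$, we separate the pole term and pair the points $e\pm\varsigma$ in the principal value. The paired numerator is at most $\delta_e[\varphi(M+2\varsigma)+2\beta\varsigma\,\varphi(e)]$ in modulus. The window therefore contributes at most
\begin{equation}
\delta_e\big[(\pi+2)\,v_M(e)+I\big],\qquad I=\int_M^{M+2T}\frac{\varphi\,\dd E}{E-M}.
\label{window}
\end{equation}
The integrand of $I$ is $2(E+M)/[p_M(E+e)]$, which is below both $2/p_M$ and $4E/(e\,p_M)$. Hence
\begin{equation}
I\le2y_M(e+2T),\qquad I\le4p_M(e+2T)/e .
\label{I}
\end{equation}

Outside the window, the integrand is at most $2\beta v_M|\delta F|$ in modulus. Equations~\eqref{three} and~\eqref{Jsup}, with the first bound on $I$, give
\begin{equation}
|J(M)|\le C\big[(\pi+2)\,\overline{v_M}+2\,\overline{y_M}+2\,\widehat{v_M}\big].
\end{equation}
Define $W_\lambda=(p^2+\lambda^2)v$, so that $W_0=p^3/E$ and $W_m=pE$. At fixed $E$,
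\begin{equation}
\int_{m^2}^\infty v_M\,\dd M^2=\tfrac23W_0,\qquad
\int_{m^2}^\infty y_M\,\dd M^2=\int_m^E2p\,\dd E'\le W_0 .
\end{equation}
We conclude that
\begin{equation}
|Y|\le C\Big[\frac{2\pi+10}3\,\overline{W_0}+\frac43\,\widehat{W_0}\Big],\qquad
\int_m^\infty2p\,|\delta F|\,\dd E\le C\,\overline{W_0}.
\label{Y}
\end{equation}

For $X_\lambda$, set $M=m$ and multiply by $q^2+\lambda^2$. The ratio $(q^2+\lambda^2)/e$ increases with $e$. By Eq.~\eqref{window} and the second bound on $I$, the window contributes at most $(\pi+6)\,\delta_eW_\lambda(e+2T)$. Outside the window,
\begin{equation}
\Big|\frac{2p\,(q^2+\lambda^2)}{p^2-q^2}\Big|
=\Big|-2p+\frac{(p^2+\lambda^2)\,\varphi}{E-e}\Big|\le2p+2\beta W_\lambda .
\end{equation}
Equations~\eqref{three} and~\eqref{Y} then give
\begin{equation}
X_\lambda\le C\big[(\pi+7)\,\overline{W_\lambda}+2\,\widehat{W_\lambda}\big].
\label{X}
\end{equation}

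\subsubsection{Comparison with the plasma scales}

Let $W$ be either $W_m$ or $W_0/(v_+v_-)$. In both cases $W\ge W_0$. Inserting Eqs.~\eqref{Jm}, \eqref{Y} and~\eqref{X} in Eq.~\eqref{decomp}, we obtain for both modes
\begin{equation}
|\delta\Pi_a|\le\frac{2\alpha}\pi\,C\Big[16\,\overline W+\frac{10}3\,\widehat W\Big].
\label{almost}
\end{equation}

The function $W$ increases with $E$, while $W/(E-m)^2$ decreases. With $W_*=W(E_0+3T)/9$, this implies
\begin{equation}
W_*\min(3,r)^2\le W(E_0+Tr)\le W_*\max(3,r)^2\qquad(r\ge0).
\end{equation}
For $N\ge10$, so that $R\ge16$, the upper bound gives
\begin{equation}
16\,\overline W+\frac{10}3\widehat W\le
W_*\Big[16R^2\,\frac{N-1}{N-3}+\frac{10}3\Big(18+\frac{R^3}3+\frac{R^3}{N-4}\Big)\Big]\le3R^3W_* .
\end{equation}
To use the lower bound, keep only electrons with $E>E_0$ in $\langle W\rangle$. Since $f(d_*+r)\ge f(d_*)e^{-r}$,
\begin{equation}
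\langle W\rangle\ge W_*\int_0^32r\,f(d_*+r)\,\dd r\ge2(1-4e^{-3})f(d_*)W_*\ge\tfrac85f(d_*)W_* .
\end{equation}
Finally $f(d)\le e^{d_*-d}f(d_*)$, so Eq.~\eqref{almost} becomes
\begin{equation}
|\delta\Pi_a|\le\frac{15}8\,e^{d_*-d}\,\eta R^3\;\frac{4\alpha}\pi\langle W\rangle .
\label{final}
\end{equation}
With $\eta=R\,2^{-N}$ and Eq.~\eqref{scales}, the two choices of $W$ prove Eq.~\eqref{bound}.

\section{Damping rates}
\label{sec:imag}

The real and imaginary parts of Eq.~\eqref{main} belong to one function that is analytic for $\Im\omega>0$, so the approximation is causal at every order. It also gives damping of the correct sign. The weights in Eq.~\eqref{defn} are positive and total $2f(d)\le1$. After the vacuum term is added, $\Pi_a^{(n)}$ is therefore a convex combination of the self-energies of zero-temperature Fermi gases and of the vacuum.

Equation~\eqref{bound} controls the absolute error of the imaginary part. Where the true rate is exponentially small, the relative error can be large, because $\rho_n$ has power-law tails. There one should use the known exact imaginary part~\cite{Tsytovich,HM}, which we record in our notation.

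For real $\omega>0$ and $E>m$, we have $\Im\ell(\pm E)=-\pi\sgn(E\mp\omega)$ where $u(\pm E)^2<p^2$, and zero elsewhere. Equation~\eqref{ids} locates these ranges, and Eq.~\eqref{g} gives
\begin{equation}
\Im\Pi_a=\frac{2\alpha}k\times
\begin{cases}
\mathcal I_a^-(-E_-)-\mathcal I_a^+(E_+),&s<0,\\
0,&0<s<4m^2,\\
\mathcal I_a^+(E_-)-\mathcal I_a^+(E_+),&s>4m^2,
\end{cases}
\end{equation}
where
\begin{equation}
\mathcal I_a^\pm(E)=\int_E^\infty\dd E'\,F(E')A_a(\pm E')
=-\sum_{j=0}^2(\pm1)^j\,T^{j+1}A_a^{(j)}(\pm E)\sum_{\sigma=\pm}\mathrm{Li}_{j+1}\big(-e^{-\beta(E-\sigma\mu)}\big).
\end{equation}
For $s>4m^2$, the vacuum adds $-\alpha b(s+2m^2)/3$.

\section{Discussion \& Conclusions}
\label{sec:conc}

The results of this work are the elementary expression in Eq.~\eqref{main} and the error bound in Eq.~\eqref{bound}. The expression covers the same plasmas and kinematics as the sharp-peak formulas of Ref.~\cite{SS}, and like them it is exact at zero temperature. Its error can also be made arbitrarily small, uniformly in phase space, which is impossible with finitely many sharp peaks. An accuracy $\epsilon\,m_D^2$ takes $\mathcal O(\log\epsilon^{-1})$ terms in every plasma. This includes the crossover $m\sim T\sim\mu$, where no classical, degenerate or massless limit applies.

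The price is a longer formula, so the sharp-peak expressions remain convenient for estimates. The accuracies quoted here are values of the proven bound. We have made no numerical comparisons or timings, and we have not optimized the prefactor of $\epsilon_N$. The last three steps of the proof use only Eq.~\eqref{df}, so a better rational kernel with a smaller $\eta$ would inherit Eq.~\eqref{final}.

The bound is stated in units of $m_D^2$ or $\omega_p^2$. It does not give relative accuracy where $\Pi_a$ is much smaller than these scales. It also assumes exact arithmetic. As in other formulas of Lindhard type, individual terms cancel at small $k$ and near the light cone, and should be expanded there before numerical evaluation.

Finally, our statements concern one loop in a homogeneous, isotropic plasma. Compton scattering, bremsstrahlung and thermal corrections to the electron mass enter at higher order and are not included. For calculations in which one loop suffices, the error from approximating the self-energy can now be fixed in advance.

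\end{document}
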